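# Abelian runs with two forward pointers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fici, Kociumaka, Lecroq, Lefebvre and Prieur-Gaston showed that the abelian runs with a given period can be computed online in linear time and small space. We give a shorter, self-contained proof with a simpler algorithm. Their algorithm finds the maximal fragments for every alignment of the period and filters them with a sorted linked list. We show that the runs can be read directly from one greedy alignment, which is followed by a pointer that only moves forward.

## 1. The theorem, previous work, and what is new

Let $w=w[0]\cdots w[n-1]$ be a word over $\{1,\dots,\sigma\}$. For $0\le a\le j\le n$, write $w[a,j)$ for the fragment $w[a]\cdots w[j-1]$. Fix a Parikh vector $P$, that is, a vector of letter counts, with norm $p=\sum_c P[c]\ge1$.

A word **fits** if it contains each letter $c$ at most $P[c]$ times. Every factor of a fitting word fits. A **core** is a word with Parikh vector $P$, or equivalently a fitting word of length $p$.

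Following [2, 4], a word is **periodic** if it consists of a head, at least two cores, and a tail, where the head and the tail fit and are shorter than $p$. An **abelian run** with period $P$ is a periodic fragment $w[a,j)$ such that each of $w[a-1,j)$ and $w[a,j+1)$ either does not exist or is not periodic.

**Theorem** (main theorem of [4]). *Given $P$ and $p$, all abelian runs with period $P$ in $w$ can be computed online and deterministically in $O(n)$ time and $O(\sigma+p)$ space. Each run is reported once, as soon as the letter following it, or the end of the input, has been read. With randomization, the space can be reduced to $O(p)$.*

The model is the usual word RAM.

### Previous work

Abelian periods were introduced by Constantinescu and Ilie [2]. Matsuda, Inenaga, Bannai and Takeda [6] compute the *anchored* runs of all periods offline in $O(n^2)$ time. These are the fragments that are maximal for one fixed alignment of the cores modulo $p$.

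For the problem above, Fici, Lecroq, Lefebvre and Prieur-Gaston [5] obtained $O(np)$ time, and [4] obtained the optimal $O(n)$. I know of no later simplification, so [4] is the point of comparison.

The proof in [4] uses five lemmas and two successive algorithms. The first algorithm maintains the longest suffix with period $P$ for each of the $p$ alignments. It invalidates alignments as they fail and reports the anchored runs. The second decides which anchored runs are abelian runs. For this it keeps the surviving alignments in a sorted doubly linked list, with an array of pointers into the list. It also needs a tie-breaking argument for alignments that give the same fragment with different numbers of cores.

### What is new

The bounds are those of [4]. The contribution is the following greedy rule, together with the algorithm and proof it gives.

> Take the longest suffix that has period $P$ with an *empty* head, and prepend the longest head that fits. This is the only candidate for a run ending at the current position.

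The start of that suffix never moves left, and a proposed start can be tested in constant time. The proof therefore needs no anchored runs, no invalidation of array entries, no linked list and no tie-breaking. It consists of two short lemmas and a loop invariant.

Some ingredients are inherited:

- The sliding window $\ell_j$ is standard and is used in [4].
- The recurrence (2), stored modulo $p$, is the empty-tail case of the array update in [4, 5].
- Comparisons between the heads of two factorizations also occur in the maximality lemmas of [4, 5].

All of these are proved here in the form needed.

## 2. The greedy rule

Cut a word from the left into **blocks** of length $p$, followed by a last block that is shorter than $p$ and possibly empty. Call the word **aligned** if all its blocks fit. Then $w[a,j)$ is periodic if and only if there is a position $y$ such that

$$
a\le y\le j-2p,\qquad w[a,y)\text{ fits},\qquad w[y,j)\text{ is aligned}. \tag{1}
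$$

(If $w[a,y)$ has length $p$, it is just one more core.) Call such a $y$ a **split** of $w[a,j)$.

For $0\le j\le n$, let

- $\ell_j$ be the start of the longest fitting suffix of $w[0,j)$;
- $x_j$ be the start of the longest aligned suffix of $w[0,j)$.

Both properties hold for the empty word and pass to prefixes. Hence both sequences are well defined and **nondecreasing**. Put

$$
s_j=\begin{cases}\ell_{x_j}&\text{if }x_j\le j-2p,\\ \infty&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad s_{n+1}=\infty .
$$

**Lemma 1.** *The abelian runs are exactly the fragments $w[s_j,j)$ with $s_j<s_{j+1}$.*

*Proof.* If $s_j<\infty$, then $w[s_j,j)$ is periodic, with split $x_j$. Conversely, let $w[a,j)$ be periodic, with split $y$. Then $x_j\le y\le j-2p$, so

$$s_j=\ell_{x_j}\le \ell_y\le a.$$

Thus $s_j$ is the start of the longest periodic suffix of $w[0,j)$, and $s_j=\infty$ if there is none.

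*Extending to the left.* Suppose that $a>s_j$. The letter at position $a-1$ lies either in $w[s_j,x_j)$ or in one of the blocks of $w[x_j,j)$. Let $z$ be the position just after that piece. Then $w[a-1,z)$ fits and $w[z,j)$ is aligned. So $\min(y,z)$ is a split of $w[a-1,j)$, and this fragment is periodic. Hence a periodic fragment $w[a,j)$ has no periodic one-letter extension to the left exactly when $a=s_j$.

*Extending to the right.* Let $s_j<\infty$. Then $s_{j+1}\ge s_j$, because $\ell$ and $x$ are nondecreasing. By the first paragraph, $w[s_j,j+1)$ therefore exists and is periodic exactly when $s_{j+1}=s_j$. ∎

## 3. Testing alignment

We have $k-\ell_k\le p$, with equality exactly when $w[0,k)$ ends in a core. For $0\le k\le n$, define

$$
g_k=\begin{cases}\ell_k&\text{if }k-\ell_k<p,\\ g_{k-p}&\text{otherwise.}\end{cases} \tag{2}
$$

**Lemma 2.** *Let $0\le y\le j\le n$, and let $k=j-((j-y)\bmod p)$ be the start of the last block of $w[y,j)$. Then $w[y,j)$ is aligned if and only if $\ell_j\le k$ and $g_k\le y$. Moreover, if $y=x_j$, then $g_k=\ell_y$.*

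*Proof.* Remove cores from the right end of $w[0,k)$ for as long as possible, leaving $w[0,r)$. Then $g_k=\ell_r$ and $r-p<\ell_r\le r$.

The last block $w[k,j)$ fits if and only if $\ell_j\le k$. The other blocks all fit if and only if $r\le y$. Since $y\equiv r\pmod p$ and $r-p<\ell_r\le r$, this is equivalent to $\ell_r\le y$.

If $y=x_j$, then $r\le y$ and $w[r,j)$ is also aligned. So $r=y$ by the minimality of $x_j$. ∎

## 4. The algorithm

The array $C[1..\sigma]$ of letter counts is initially zero. The array $G[0..p-1]$ holds the last $p$ values of $g$.

```
 1  ℓ ← 0;  x ← 0;  G[0] ← 0;  old ← ∞
 2  for j ← 1 to n:
 3      read c = w[j−1];  C[c] ← C[c] + 1
 4      while C[c] > P[c]:  { C[w[ℓ]] ← C[w[ℓ]] − 1;  ℓ ← ℓ + 1 }
 5      if j − ℓ < p:  G[j mod p] ← ℓ
 6      while (j − x) mod p > j − ℓ  or  G[x mod p] > x:  x ← x + 1
 7      new ← (G[x mod p] if x ≤ j − 2p, else ∞)
 8      if old < new:  report w[old, j−1)
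 9      old ← new
10  if old < ∞:  report w[old, n)
```

### Proof of the theorem

**Correctness.** We claim that after iteration $j$:

- (a) $\ell=\ell_j$, and $C$ is the Parikh vector of $w[\ell,j)$;
- (b) $G[k\bmod p]=g_k$ for all $k\ge0$ with $j-p<k\le j$;
- (c) $x=x_j$ and $\mathit{old}=s_j$.

Line 1 establishes this for $j=0$. Assume it for $j-1$.

After line 3, only the count of $c$ can be too large. Since $\ell_{j-1}\le\ell_j$, line 4 stops exactly at $\ell_j$, which gives (a).

Line 5 is the recurrence (2): when it writes nothing, the cell already holds $g_{j-p}=g_j$. This gives (b).

For $x\le j$, Lemma 2 and (b) show that the condition in line 6 says precisely that $w[x,j)$ is not aligned. Since $x_{j-1}\le x_j\le j$, the loop stops exactly at $x_j$. By the last assertion of Lemma 2, line 7 then computes $s_j$, and line 9 gives (c).

By Lemma 1, lines 8 and 10 report exactly the abelian runs, each once and at the stated moment.

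**Time.** Each pass through a while loop advances $\ell$ or $x$. Neither pointer decreases or exceeds $n$, so the total time is $O(n)$. Only the cells of $G$ covered by (b) are read, so $G$ needs no initialization. If $\sigma>n$, we avoid the cost of zeroing $C$ by standard lazy initialization [1, Exercise 2.12]. This simulates a zeroed array in linear space, with constant setup and access time.

**Space.** The algorithm stores $C$, $G$ and a constant number of integers. Line 4 consults only the last $p+1$ letters, which can be kept in a circular buffer. The total is $O(\sigma+p)$.

**Space $O(p)$ with randomization.** Only $C$ can need more than $O(p)$ working space, and it never has more than $p+1$ nonzero entries. As in [4], keep just these entries in a hash table.

Concretely, use chaining with $m=\Theta(p)$ lazily initialized buckets, where $m$ is a power of two, and a random multiply-shift hash function. Such a function takes constant space and evaluation time, and any two distinct keys collide with probability at most $2/m$ [3]. The sequence of accesses to $C$ does not depend on the hash function, so each access takes constant expected time. The output is always correct, the working space is $O(p)$, and the expected time is $O(n)$. ∎

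## 5. Output format and an example

In [4], a run is represented together with the head and tail lengths of one of its factorizations with at least two cores. For the run $w[s_j,j)$ we may take these to be $x_j-s_j$ and $(j-x_j)\bmod p$. This head is shorter than $p$, since otherwise it would be a core and $x_j$ would not be minimal. To output this representation, remember the previous value of $x$ along with $\mathit{old}$.

For $w=\mathtt{baababaa}$ and $P=(1,1)$, the algorithm computes the following values.

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $\ell_j$ | 0 | 0 | 0 | 2 | 2 | 3 | 4 | 5 | 7 |
| $g_j$ | 0 | 0 | 0 | 2 | 0 | 2 | 0 | 2 | 7 |
| $x_j$ | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 3 |
| $s_j$ | ∞ | ∞ | ∞ | ∞ | 0 | 0 | 0 | 0 | 2 |

The two ascents $s_7<s_8$ and $s_8<s_9=\infty$ give the two runs

$$
w[0,7)=\mathtt{ba}\cdot\mathtt{ab}\cdot\mathtt{ab}\cdot\mathtt{a},
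\qquad
w[2,8)=\mathtt{a}\cdot\mathtt{ba}\cdot\mathtt{ba}\cdot\mathtt{a}.
$$

## References

1. A. V. Aho, J. E. Hopcroft, J. D. Ullman. *The Design and Analysis of Computer Algorithms.* Addison-Wesley, 1974.
2. S. Constantinescu, L. Ilie. Fine and Wilf's theorem for abelian periods. *Bulletin of the EATCS* 89 (2006), 167–170.
3. M. Dietzfelbinger, T. Hagerup, J. Katajainen, M. Penttonen. A reliable randomized algorithm for the closest-pair problem. *Journal of Algorithms* 25 (1997), 19–51.
4. G. Fici, T. Kociumaka, T. Lecroq, A. Lefebvre, É. Prieur-Gaston. Fast computation of abelian runs. *Theoretical Computer Science* 656 (2016), 256–264. arXiv:1506.08518.
5. G. Fici, T. Lecroq, A. Lefebvre, É. Prieur-Gaston. Online computation of abelian runs. *Proceedings of LATA 2015.* arXiv:1501.01429.
6. S. Matsuda, S. Inenaga, H. Bannai, M. Takeda. Computing abelian covers and abelian runs. *Proceedings of the Prague Stringology Conference 2014.*
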